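\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\LL}{{\mathbb L}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\gr}{{\rm gr}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}

\title{Two-Loop Motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every two-loop graph $(a_1,a_2,a_3)$, planar or not, in every space-time dimension and with generic masses and momenta, the weight graded cohomology of the second Symanzik hypersurface is determined up to Tate summands. It is made of a Prym variety, a double plane and hyperelliptic curves, whose Hodge numbers are given in closed form.

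\medskip\noindent
{\it Key words:} Feynman amplitude; two-loop graph; cubic hypersurface; Prym variety

\noindent
{\it 2020 Mathematics Subject Classification:} 14C30; 14D07; 14H40; 81Q30
\end{abstract}

\section{Introduction}\label{S1}

A smooth cubic in many variables has a large and complicated Hodge structure. The cubics that come from two-loop Feynman graphs are very singular, and one would like to know how much of that Hodge structure is left.

Write $(a_1,a_2,a_3)$ for the graph in which two vertices are joined by three chains of $a_1\ge a_2\ge a_3\ge1$ edges. Every $2$-connected graph with two loops has this form. An external momentum in $\C^D$, $D\ge1$, enters at each vertex, and the graph is called planar if $a_3=1$. Put $N=a_1+a_2+a_3$, and let $X\subset\P^{N-1}$ be the cubic defined by the massive second Symanzik polynomial (Appendix~\ref{app}). Masses and momenta are generic throughout, and cohomology has rational coefficients.

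Bloch \cite{Bl} proved that for the double box $(3,3,1)$ with $D=4$ one has $\gr^W_5H^5(X)\cong H^1(E)(-2)$ for an elliptic curve $E$. He asked for an extension to all two-loop graphs, and pointed out that the non-planar ones would be harder. Doran, Harder and Vanhove \cite{DHV} showed that the cohomology of any planar two-loop graph hypersurface is built from Tate classes and hyperelliptic curves. They also found that the double box curve has genus $2$ for $D\ge6$, and that the smallest non-planar graph, the tardigrade $(2,2,2)$, gives a K3 surface; they indicate that the same happens for $(2k,2,2)$. For four-dimensional momenta, the geometries seen by leading singularities are classified in~\cite{BFM}.

We answer Bloch's question, at the level of Hodge structures, for all the graphs and all $D$. The statement needs some notation. The letters $i,j,k$ always denote a permutation of $1,2,3$, and $x_+=\max(x,0)$. Put $\tau=1$ if $D$ is odd and $D\le N-3$, and $\tau=0$ otherwise. Define two quadruples $\nu=(\nu_0;\nu_1,\nu_2,\nu_3)$ and $\nu'$ by
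\begin{equation}\label{nu}
\begin{aligned}
&\nu=(0;a_1,a_2,a_3),\qquad \nu'=(0;a_1-1,a_2-1,a_3-1) &&\text{if } D\ge N-2,\\
&\nu_i=\nu_i'=(D+2-a_j-a_k)_+,\quad \nu_0=\nu_0'+1=2D+4-N-\textstyle\sum_{1}^3\nu_i &&\text{if } D\le N-3.
\end{aligned}
\end{equation}
To a quadruple $\nu$ we attach the numbers
\begin{gather*}
r_1=\min(\nu_1,\nu_0+\nu_2+\nu_3),\qquad r_2=\nu_2,\qquad r_3=\nu_3,\qquad \kappa_i=r_i+\tau,\\
d=\nu_0+r_1+r_2+r_3,\qquad g=\tfrac12(d-1)(d-2)-\sum r_i(r_i-1).
\end{gather*}
Each of $\nu$ and $\nu'$ will give a plane curve of degree $d$, defined by an explicit symmetric determinant. If the determinant has odd size, the curve carries a double cover, with Prym variety $P(\nu)$. If it has even size, we get a double plane $Z(\nu)$ and a product $J(\nu)$ of at most four hyperelliptic Jacobians.

\begin{thm}\label{main}
The groups $H^p(X)$ with $p\ne N-2$ are mixed Tate. If $a_1>D$ or $N>2D+2$, so is $H^{N-2}(X)$. In all other cases $\gr^WH^{N-2}(X)$ is isomorphic, up to Tate summands, to the following.
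\begin{enumerate}\itemsep=0pt
\item[\rm(i)] For $N$ even, with the last summand omitted if $a_3=1$:
\[
\big(H^2(Z(\nu))\oplus H^1(J(\nu))\oplus H^1(P(\nu'))\big)\big(\tfrac{4-N}2\big).
\]
\item[\rm(ii)] For $N$ odd and $a_3\ge2$:
\[
H^1(P(\nu))\big(\tfrac{3-N}2\big)\oplus\big(H^2(Z(\nu'))\oplus H^1(J(\nu'))\big)\big(\tfrac{5-N}2\big).
\]
\item[\rm(iii)] For $N$ odd and $a_3=1$:
\[
H^1(Y)\big(\tfrac{3-N}2\big)\oplus H^1(Y')\big(\tfrac{5-N}2\big),
\]
where $Y$ and $Y'$ are double covers of $\P^1$ of genera $\min\big(\lceil\frac{a_2}2\rceil,\lceil\frac D2\rceil-\lfloor\frac{a_1}2\rfloor\big)$ and $\big\lfloor\frac{\nu_2'+\tau-1}2\big\rfloor_+$.
\end{enumerate}
The varieties in {\rm(i)} and {\rm(ii)} satisfy, in terms of the relevant quadruple,
\begin{align}
\dim P&=(g-1+\tau\nu_0)_+,\label{dimP}\\
h^{2,0}(Z)&=\tfrac18(d+2\tau-2)(d+2\tau-4)-\sum\big\lfloor\tfrac14(\kappa_i-1)^2\big\rfloor,\label{pg}\\
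\dim J&=(1-\tau)(\nu_0-1)_++\sum\big\lfloor\tfrac12(\kappa_i-1)\big\rfloor_+.\label{dimJ}
\end{align}
\end{thm}

For the double box, (iii) gives genus $1$ when $D=3,4$ and genus $2$ when $D\ge5$. For the crossed box $(3,2,2)$, (ii) gives an abelian variety of dimension $2$, $3$, $4$ when $D=3$, $D=4$, $D\ge5$. For $(a,a,a)$ with $a\ge2$ and $D$ large, the top weight comes from a Prym variety of dimension $3a(a-1)/2$ if $a$ is odd, and from a surface with $h^{2,0}=1+3a(a-2)/8$ if $a$ is even. When $D=4$ there are eighteen graphs with $a_1\le4$ and $N\le10$, and substituting them in the formulas gives a complete list.

\begin{cor}\label{four}
For $D=4$ exactly twelve graphs have cohomology that is not mixed Tate. The non-Tate part is as follows.
\begin{center}
\begin{tabular}{l|c|l}
source & weight & graphs\\ \hline
an elliptic curve & $1$ & $(1,1,1)$\\
an elliptic curve & $3$ & $(3,1,1)$, $(2,2,1)$, $(3,2,1)$\\
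an elliptic curve & $5$ & $(3,3,1)$, $(4,2,2)$, $(3,3,2)$, $(3,3,3)$\\
an elliptic curve & $7$ & $(4,4,2)$, $(4,3,3)$\\
a surface with $h^{2,0}=1$ & $4$ & $(2,2,2)$\\
an abelian threefold & $5$ & $(3,2,2)$
\end{tabular}
\end{center}
\end{cor}

There are three steps in the proof of Theorem~\ref{main}.
\begin{enumerate}\itemsep=0pt
\setlength{\leftskip}{0.45cm}
\item[\textit{Step} 1.] We show that only $H^{N-2}(X)$ can fail to be mixed Tate. It is then enough to compute an Euler characteristic (Section~\ref{S2}).
\item[\textit{Step} 2.] We fibre $X$ in quadrics over $\P^2$, and replace the quadrics by generic symmetric matrices of two fixed shapes (Section~\ref{S3}). Their discriminant curves become smooth on a single rational surface, the same for all graphs (Section~\ref{S4}).
\item[\textit{Step} 3.] We compute the Euler characteristic on that surface (Sections~\ref{S5} and~\ref{S6}).
\end{enumerate}
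In Section~\ref{S7} we prove that the non-Tate part of top weight is irreducible under monodromy, and compute its rank. We also identify Bloch's curve $E$, up to isogeny, with the maximal cut.

The use of quadric fibrations for these hypersurfaces comes from \cite{DHV}. The relation of quadric bundles to Prym varieties is classical \cite{Be}, and it was applied to the sunset in momentum space in \cite{MT}. Prym varieties of maximal cut curves appear in \cite{YGZ}. We do not compute the extension classes between the graded pieces, and we do not treat special kinematics.

\section{Singularities of $X$}\label{S2}

Let $\eta$ be the quadratic form on $\C^D$. All non-degenerate forms are equivalent, so we may count $\eta$ among the generic parameters. The conditions we impose are constructible. It therefore suffices to check them for generic values of some parameters, the others having been fixed generically.

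Let $s_i$ be the sum of the edge variables $x_e$ on the $i$th chain. By Appendix~\ref{app}, the equation of $X$ is
\begin{equation}\label{Psi}
\Psi=UM-\sum_i s_i\,\eta(P_j-P_k),\qquad U=s_1s_2+s_1s_3+s_2s_3.
\end{equation}
Here $P_i=\sum x_ep_e$, summed over the $i$th chain, with generic $p_e\in\C^D$, and $M=\sum x_e(m_e^2+\eta(p_e))$ is a generic linear form. Put
\[
T=\P^2_s-\{U=0\},\qquad \Omega=\P^{N-1}-\{U=0\},\qquad X^\circ=X\cap\Omega,\qquad H=H^{N-2}_c(X^\circ),
\]
and write $n_i=a_i-1$ and $n=N-3$. The map $s\colon\Omega\to T$ is an $\A^n$-bundle. The complement of a smooth conic has the rational cohomology of a point, and hence so does $\Omega$.

The singularities of $X$ lie on $U=0$, and we can avoid resolving them.

\begin{prop}\label{lef}
The variety $X^\circ$ is smooth and connected, and $H^p_c(X^\circ)=0$ for $p\ne N-2,\,2N-4$. The cohomology of $X-X^\circ$ is mixed Tate. Consequently $H^p(X)$ is mixed Tate for $p\ne N-2$, and $H\to H^{N-2}(X)$ has mixed Tate kernel and cokernel.
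\end{prop}

\begin{proof}
Fix the $p_e$. As $M$ and $\eta$ vary, the cubics \eqref{Psi} form a vector space $\Lambda$. It contains all the $Ux_e$, so it embeds $\Omega$ in a projective space as a locally closed subvariety. Thus $X^\circ$ is a generic hyperplane section of $\Omega$, and is smooth. The Lefschetz theorem for generic hyperplane sections of smooth quasi-projective varieties \cite[Part~II, Chapter~1]{GM} says that $H^p(\Omega)\cong H^p(X^\circ)$ for $p<\dim X^\circ=N-2$. For $p>N-2$ we have $H^p(X^\circ)=0$, because $X^\circ$ is affine. Poincar\'e duality gives the first assertion.

Let $o_i\in\P^2$ be the point $s_j=s_k=0$. We stratify $X-X^\circ$ according to the value of $s$. The locus $s=0$ is a projective space. Over $o_i$ we find the affine quadric $\eta(P_j-P_k)=0$. At the other points of the conic no $s_i$ vanishes, and by \eqref{crit} the equation becomes $\eta(\sum P_i/s_i)=0$. In the coordinates $x_e/s_i$ this does not involve $s$. So the last stratum is the product of an affine quadric with $\P^1$ minus three points. Quadrics of any rank have mixed Tate cohomology, which proves the second assertion. The third follows from the long exact sequence for $X^\circ\subset X$.
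\end{proof}

For a variety $V$ let $\chi(V)=\sum(-1)^p[H^p_c(V)]$ in the Grothendieck ring of polarizable Hodge structures, and let $\LL=\chi(\A^1)$. We write $\equiv$ for equality modulo the span of the powers of $\LL$. We have shown that
\begin{equation}\label{chiX}
\chi(X^\circ)=\LL^{n+1}+(-1)^N[H].
\end{equation}
Polarizable Hodge structures are semisimple, so $\chi(X^\circ)$ determines $\gr^WH$.

\begin{lem}\label{big}
If $n_1>D$ or $n>2D$, then $H=0$.
\end{lem}

\begin{proof}
Counting equations, there is a non-zero $\xi\in\C^N$ with $s(\xi)=0$ and $P_1(\xi)=P_2(\xi)=P_3(\xi)$. Then $\Psi(x+t\xi)=\Psi(x)+tU(x)M(\xi)$, and $M(\xi)\ne0$ for generic masses. Hence $X^\circ$ is an $\A^{n-1}$-bundle over $T$, and $\chi(X^\circ)=\LL^{n+1}$.
\end{proof}

From now on we assume $n_1\le D$ and $n\le2D$.

\section{Symmetric matrices}\label{S3}

By Proposition~\ref{normal}, the parameters amount to generic subspaces $V_i\subset\C^D$ of dimensions $n_i$, a generic vector $c\in\C^D$, and generic scalars $\mu_i$. In linear coordinates $(s_i,v_i)$, $v_i\in V_i$, we have $\Psi=q_s(1,v)$, where
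\begin{equation}\label{q}
q_s(z,v)=\Big(U\sum\mu_is_i+s_1s_2s_3\,\eta(c)\Big)z^2+2z\sum s_js_k\,\eta(c,v_i)-\sum s_i\,\eta(v_j-v_k).
\end{equation}
This is a family of quadratic forms in $n+1$ variables. Let $q'$ be its restriction to $z=0$.

Consider any quadratic form on a vector bundle, with values in a line bundle. On a locus where the rank is constant and even, the determinant of the non-degenerate quotient is a nowhere vanishing section $\delta$ of the square of a line bundle. (In rank zero $\delta=1$.) We only use $\delta$ through the double cover $y^2=\delta$, that is, modulo squares.

When $D$ is small, the coefficients of \eqref{q} satisfy Gram relations. To remove them we introduce two shapes of matrix. Put $\ell_i=s_j+s_k$. Give the indices of a symmetric matrix the colours $0,1,2,3$, with $b_0,b_1,b_2,b_3$ indices of each colour and $b_1\ge b_2\ge b_3$. Require each entry to lie in the span of the forms listed here:
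\begin{center}
\begin{tabular}{c|cccc}
colours & $(i,i)$ & $(j,k)$ & $(0,i)$ & $(0,0)$\\ \hline
type I & $\ell_i$ & $s_i$ & $s_j,\ s_k$ & $s_1,\ s_2,\ s_3$\\
type II & $\ell_i$ & $s_i$ & $s_js_k$ & $Us_1,\ Us_2,\ Us_3,\ s_1s_2s_3$
\end{tabular}
\end{center}
Type ${\rm I}(\nu)$ means $b=\nu$. Type ${\rm II}(\nu)$, defined when $\nu_0=0$, means $b=(1;\nu_1-1,\nu_2-1,\nu_3-1)$. The matrices of a given type form a vector space. In both cases the determinant has degree $|\nu|=\nu_0+\dots+\nu_3$, and the size of the matrix has the parity of $|\nu|$.

\begin{prop}\label{model}
Let $\nu$ and $\nu'$ be as in \eqref{nu}. There is a generic matrix $G$, of type ${\rm II}(\nu)$ if $D>n$ and of type ${\rm I}(\nu)$ if $D\le n$, with the following properties. At each point of $T$ the forms $q$ and $G$ have the same corank, and on each stratum of even rank $\delta(q)=U^\tau\delta(G)$ modulo squares. The same holds for $q'$ and a generic matrix $G'$ of type ${\rm I}(\nu')$, obtained from $G$ by deleting an index of colour~$0$.
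\end{prop}

\begin{proof}
If $D>n$, the sum $\C c+V_1+V_2+V_3$ is direct and $\eta$ is a generic form on it. We take $G=q$ and $G'=q'$.

Suppose $D\le n$. On the space of $(u,z,v)$ with $u_i\in\C^D$, $u_1+u_2+u_3=zc$ and $v_i\in V_i$, consider
\begin{equation}\label{F}
F_s=\sum_i\big(s_i(\eta(u_i)+\mu_iz^2)+2\eta(v_i,u_i)\big).
\end{equation}
We simplify $F$ in two ways. On the subspace $z=v=0$, of dimension $2D$, its determinant is a constant times $U^D$. So this subspace splits off over $T$, and by Proposition~\ref{normal} its orthogonal complement is $q/U$.

The subspace $V=\{u=z=0\}$ is isotropic. It meets the radical trivially, because $V_1\cap V_2\cap V_3=0$ when $n\le2D$. Hence $F$ has the same corank and the same $\delta$ as the form induced on $V^\perp/V$. Put $W_i=V_i^\perp\subset\C^D$. These subspaces span $\C^D$, so we can write $c=\gamma_1+\gamma_2+\gamma_3$ with generic $\gamma_i\in W_i$. Let
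\[
K=\{u\in W_1\oplus W_2\oplus W_3\colon u_1+u_2+u_3=0\},\qquad\dim K=2D-n.
\]
Then $V^\perp/V\cong K\oplus\C$, with the form
\begin{equation}\label{G}
G_s(u,z)=\sum s_i\big(\eta(u_i+z\gamma_i)+\mu_iz^2\big).
\end{equation}
Comparing the two simplifications gives the assertions on corank and $\delta$. The same argument with $z=0$ applies to $q'$ and $G'=G|_K$.

It remains to see that $G$ is generic of type ${\rm I}(\nu)$. Fix generic $W_i$, and vary $\eta$, $\gamma_i$, $\mu_i$. The space $I_i=W_j\cap W_k$ has dimension $\nu_i$. Since $D\le n$ we have $W_1\cap W_2\cap W_3=0$, so $w\mapsto(w_3-w_2,w_1-w_3,w_2-w_1)$ embeds $I_1\oplus I_2\oplus I_3$ in $K$. Choose a complement $I_0$, of dimension $\nu_0'$, and write its elements as $y=(y_1,y_2,y_3)$. The map
\begin{equation}\label{inj}
I_1\oplus I_2\oplus I_3\oplus I_0\oplus I_0\to\C^D,\qquad(w,y,y')\mapsto w_1+w_2+w_3+y_1+y_2'
\end{equation}
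has image $u_1(K)+u_2(K)+u_3(K)$. The kernel of $u_i$ on $K$ is $I_i$, and the kernel of the sum map $\bigoplus u_i(K)\to\C^D$ is $K$. So the image has dimension $2\dim K-\nu_1-\nu_2-\nu_3$, and \eqref{inj} is injective. Thus $\eta$ pulls back to a generic form on the source of \eqref{inj}. Summing over cyclic permutations,
\[
G'=\sum\big(\ell_i\,\eta(w_i)-2s_i\,\eta(w_j,w_k)+2\eta(w_i,s_jy_j-s_ky_k)+s_i\,\eta(y_i)\big).
\]
In this expression the pairings of $w_i$ with $y_j$ and with $y_k$ are independent of one another, and so are the three forms $\eta(y_1)$, $\eta(y_2)$, $\eta(y_1+y_2)$. Hence $G'$ is generic of type ${\rm I}(\nu')$. Finally, $\eta(\gamma_i,u_i)$ is a generic linear form on $K/I_i$, and the $\mu_i$ are generic. So the row of $z$ is a generic row of colour $0$.
\end{proof}

Call a quadruple \emph{degenerate} if $\nu_0=\nu_3=0$. The quadruple $\nu$ of \eqref{nu} is never degenerate. For $D\le n$ we have $\nu_i'=(D-n+n_i)_+$, which gives
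\begin{equation}\label{nu0}
\nu_0'=\min(2D-n,\ D-n_1,\ n_3,\ n-D).
\end{equation}
It follows that, for any $D$ with $n_1<D$ and $n<2D$, the quadruple $\nu'$ is degenerate exactly when $a_3=1$.

\section{Blowings up}\label{S4}

In this section $\nu$ is any quadruple, $\tau\in\{0,1\}$, and $G$ is a generic matrix of type ${\rm I}(\nu)$ or ${\rm II}(\nu)$.

The line $\ell_i=0$ is tangent to the conic $U=0$ at $o_i$. Blow up each $o_i$, and then the point above it given by this tangent direction. Call the result $S$. Over $o_i$ lie a $(-2)$-curve $A_i$ and a $(-1)$-curve $E_i$. Let $h$ be the class of a line, and let $L_i$ and $\Gamma$ be the strict transforms of $\ell_i=0$ and $U=0$. With $F_i=A_i+2E_i$ we have
\[
L_i=h-F_i,\qquad\Gamma=2h-\sum F_i,\qquad K_S=-3h+\sum F_i,\qquad T=S-\Gamma-\bigcup(A_i\cup E_i).
\]
Near $o_1$ put $s_1=1$, $x=s_2$, $y=\ell_1$. The ideal $(y,x^2)$ pulls back to $\sO_S(-F_1)$. The functions $x$ and $w=y/x^2$ are coordinates along $E_1-A_1$, and $U=x^2(w-1+xw)$.

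Give $x$ and $y$ the weights $1$ and $2$. Single out the indices of colour $1$, together with the index of colour $0$ in type II. There are $\nu_1$ of them. An entry of $G$ has weight at least $1$ if one of its indices is singled out, and at least $2$ if both are. Hence $\det G\in(y,x^2)^{\nu_1}$. Moreover, dividing these rows and columns by $x$ gives a matrix regular in $(x,w)$, which we call the rescaled matrix. The same holds at $o_2$ and $o_3$.

On $\ell_1=0$ the indices of colour $1$ span an isotropic subspace. So the corank there is at least
\[
\epsilon=(b_1-b_0-b_2-b_3)_+=\nu_1-r_1,
\]
and $\det G=\ell_1^\epsilon f$. We regard $f$ as a section of $dh-\sum r_iF_i=\nu_0h+\sum r_iL_i$, and let $C\subset S$ be its divisor. We have
\begin{equation}\label{int}
\begin{gathered}
C\cdot A_i=0,\qquad C\cdot E_i=r_i,\qquad C\cdot\Gamma=2\nu_0,\qquad C\cdot L_i=d-2r_i\ge0,\\
C^2=d\nu_0+\sum r_i(d-2r_i).
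\end{gathered}
\end{equation}
In particular $C^2>0$ unless $\nu$ is degenerate. Let $\Sigma$ be the union of $\Gamma$, the curves $A_i$, $E_i$, $L_i$, and the strict transforms of the lines $s_i=0$.

\begin{prop}\label{smooth}
The curve $C$ is smooth, and meets $\Sigma$ transversally at smooth points of $\Sigma$. If $\nu$ is not degenerate, $C$ is nef and big, and is connected of genus $g$. On $T$, the corank of $G$ is $1$ along $C$. If $\epsilon>0$, then $C\cap L_1=\varnothing$ and the corank is $\epsilon$ along $L_1\cap T\cong\A^1$. Elsewhere on $T$ the corank is $0$.
\end{prop}

\begin{proof}
We begin with a special matrix.

\begin{lem}\label{blocks}
There is a block diagonal matrix of the given type with the following blocks: $\epsilon$ blocks $(\ell_1)$ of size one, and further blocks whose curves $C_\alpha$ are independent generic members of base point free linear systems on $S$. For this matrix $C=\sum C_\alpha$.
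\end{lem}

\begin{proof}[Proof of lemma]
We partition the indices. If $b_1<b_2+b_3$, remove one triple of colours $\{1,2,3\}$ in case $b_1+b_2+b_3$ is odd. The numbers of remaining indices of colours $1,2,3$ have even sum and satisfy the triangle inequalities, so these indices can be grouped in pairs of distinct colours. If $b_1\ge b_2+b_3$, pair every index of colour $2$ or $3$ with one of colour $1$. Then form as many pairs $\{0,1\}$ as possible. This leaves $\epsilon$ indices of colour $1$. In both cases each index left over is a block by itself.

Put $\Theta=\langle\ell_1s_1^2,\ell_2s_2^2,\ell_3s_3^2,s_1s_2s_3\rangle$. The determinant of a generic block is a generic element of the space shown here:
\begin{center}
\begin{tabular}{l|l|l}
block & space & class\\ \hline
$\{0\}$, type I & $\langle s_1,s_2,s_3\rangle$ & $h$\\
$\{0,1\}$, type I & $\ell_1\langle s_1,s_2,s_3\rangle+\C s_2^2$ & $h+L_1$\\
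$\{j,k\}$ & $\langle\ell_j\ell_k,s_i^2\rangle$ & $L_j+L_k$\\
$\{1,2,3\}$, or $\{0\}$ of type II & $\Theta$ & $L_1+L_2+L_3$\\
$\{0,1\}$, type II & $\ell_1\Theta+\C s_2^2s_3^2$ & $2L_1+L_2+L_3$
\end{tabular}
\end{center}
For blocks of size at most two this is immediate, using $Us_i=\ell_is_i^2+s_1s_2s_3$. For the triple, take diagonal entries $\ell_i$ and off-diagonal entries $t_is_i$. The determinant is
\[
\sum(1-t_i^2)\ell_is_i^2+2(1+t_1t_2t_3)s_1s_2s_3.
\]
The three functions $(1-t_i^2)/(1+t_1t_2t_3)$ have Jacobian $-8t_1t_2t_3$ plus terms of higher order, so these determinants are dense in $\P(\Theta)$.

In each of the first four rows, the forms generate the ideal $(y,x^2)$ at those $o_i$ for which $L_i$ occurs in the class, and they have no other common zero. So these systems have no base point on $S$. A base point of the last system would have to lie on $L_1$. By the third row, the sections $s_3^2$ of $L_1+L_2$ and $s_2^2$ of $L_1+L_3$ have no zero on $L_1$, and so neither does their product.
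\end{proof}

The lemma shows that $f\ne0$ and that $C$ is nef. By Bertini, the scheme $C\cap\Sigma$ is finite and reduced for the special matrix. This condition is open, so it holds for generic $G$. It gives smoothness and transversality along $\Sigma$.

At a point outside $\Sigma$ none of the $s_i$, $\ell_i$ vanishes. Evaluation there maps the matrices of our type onto all symmetric matrices. Among symmetric matrices, corank $\ge2$ has codimension $3$, and the determinant hypersurface is smooth where the corank is $1$. By generic smoothness, $C-\Sigma$ is smooth.

A nef and big divisor is connected, and adjunction gives the genus. The corank at a point is at most the multiplicity of $\det G$ there. If $\epsilon>0$, then $C\cdot L_1=0$ by \eqref{int}. The assertions on corank follow.
\end{proof}

Suppose $\nu$ is degenerate. Then $C$ has class $\nu_2(L_1+L_2)$, so it is a union of $\nu_2$ smooth members of the pencil of conics $\lambda=\ell_1\ell_2/s_3^2$. Thus, up to a constant,
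\begin{equation}\label{pencil}
f=\prod_{\alpha=1}^{\nu_2}(\ell_1\ell_2-\lambda_\alpha s_3^2),\qquad U=\ell_1\ell_2-s_3^2,
\end{equation}
with distinct $\lambda_\alpha\ne0,1$.

When $|\nu|$ is odd, $G$ has even rank along $C\cap T$. Let $\widetilde C\to C$ be the smooth completion of the double cover $y^2=U^\tau\delta(G)$.

\begin{prop}\label{cover}
Let $|\nu|$ be odd. The cover $\widetilde C\to C$ has exactly $2\tau\nu_0$ branch points. If $\nu$ is not degenerate, $\widetilde C$ is connected, except possibly when $\tau\nu_0=0$ and $(b_0,b_2,b_3)=(1,0,0)$.
\end{prop}

\begin{proof}
The curve $C$ misses the $A_i$. Near any point of $C$, therefore, the determinant of $G$ or of a rescaled matrix is a local equation for $C$. As $C$ is smooth, that matrix has corank $1$, and $\delta$ is locally a unit times a square. The divisor of $U$ is $\Gamma+\sum(A_i+2E_i)$. So the cover is \'etale if $\tau=0$, and is branched exactly at $C\cap\Gamma$ if $\tau=1$.

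For connectedness, suppose first that there are at least two curves $C_\alpha$ in Lemma~\ref{blocks}. Their sum is nef and big, hence connected. So some $C_\alpha$ and $C_\beta$ meet. They do so transversally, at a point lying neither on $\Sigma$ nor on a third curve. Along $C_\alpha$ near this point, $U^\tau\delta$ is a unit times the determinant of the block $\beta$, and has a simple zero. The cover therefore has non-trivial monodromy on a small loop in $C_\alpha$ around the point. This loop lies in the smooth, corank one part of $\sum C_\alpha$. It deforms, with its monodromy, to the curves of all nearby matrices, and these matrices are Zariski dense.

If there is only one $C_\alpha$, then either $(b_0,b_2,b_3)=(1,0,0)$ or $b=(0;1,1,1)$. In the second case apply the same argument to ${\rm diag}(\ell_1,\ell_2,\ell_3)$ at the point $L_1\cap L_2\in T$.
\end{proof}

\section{Leray}\label{S5}

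For a section $\delta$ of the square of a line bundle on $V$, put $\chi(V,\delta)=\chi(\{y^2=\delta\})-\chi(V)$. Let $Q$ be a family of quadratic forms in $\rho$ variables over $T$, and let $T_m$ be the locus where the corank is $m$. Define
\[
\Phi_\tau(Q)=\sum_{\rho-m\ {\rm even}}\LL^{\lfloor m/2\rfloor}\chi\big(T_m,U^\tau\delta(Q)\big).
\]

\begin{prop}\label{leray}
With $G$ and $G'$ as in Proposition~{\rm\ref{model}},
\begin{equation}\label{key}
(-1)^N[H]=\LL^{\lfloor n/2\rfloor}\Phi_\tau(G)-\LL^{\lceil n/2\rceil-1}\Phi_\tau(G').
\end{equation}
\end{prop}

\begin{proof}
A quadric of corank $m$ in $\P^{\rho-1}$ has the rational cohomology of $\P^{\rho-2}$ if its rank is odd. If the rank is even there is one more class, of type $\LL^{(\rho+m)/2-1}$. In positive rank it is dual to the difference of the two families of maximal linear subspaces, and the cover $y^2=\delta$ parametrizes these families. In rank zero it is the top class of $\P^{\rho-1}$. The Leray spectral sequence over each $T_m$, which respects mixed Hodge structures \cite{PS}, now gives
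\begin{equation}\label{quad}
\chi(\{Q=0\})=\chi(T)\,\frac{\LL^{\rho-1}-1}{\LL-1}+\LL^{\lceil\rho/2\rceil-1}\Phi_0(Q).
\end{equation}
This also holds for $\rho=0,1$. We have $X^\circ=\{q=0\}-\{q'=0\}$ and $\chi(T)=\LL^2$. By Proposition~\ref{model}, $\Phi_0(q)=\Phi_\tau(G)$ and $\Phi_0(q')=\Phi_\tau(G')$. Subtract the two instances of \eqref{quad} and compare with \eqref{chiX}.
\end{proof}

We return to an arbitrary quadruple $\nu$ and compute $\Phi_\tau(G)$. When $|\nu|$ is odd, let $P(\nu)$ be the Prym variety of $\widetilde C\to C$, so that $H^1(P(\nu))$ is the anti-invariant part of $H^1(\widetilde C)$.

\begin{lem}\label{odd}
If $|\nu|$ is odd, then $\Phi_\tau(G)\equiv-[H^1(P(\nu))]$. If $\nu$ is degenerate, $P(\nu)=0$. Otherwise \eqref{dimP} holds, except possibly in type {\rm II} with $\nu_2=1$.
\end{lem}

\begin{proof}
The strata of even rank are $C\cap T$ and possibly $L_1\cap T\cong\A^1$. The second contributes a Tate class, and so do the finitely many points of $C-T$. This gives the congruence. If $\nu$ is degenerate, $\widetilde C$ is an \'etale cover of a disjoint union of rational curves. If $\widetilde C$ is connected, \eqref{dimP} is the Riemann--Hurwitz formula. In the exceptional case of Proposition~\ref{cover} in type I, we have $\tau=g=0$, and both sides of \eqref{dimP} vanish.
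\end{proof}

When $|\nu|$ is even, $\epsilon$ and $d$ are even. The divisor
\[
B=C+\tau\Gamma+\sum_{\kappa_i\ \rm odd}A_i
\]
has class $2\sB$, where
\[
\sB=\big(\tfrac d2+\tau\big)h-\sum\Big(\big\lfloor\tfrac{\kappa_i}2\big\rfloor(A_i+E_i)+\big\lceil\tfrac{\kappa_i}2\big\rceil E_i\Big).
\]
Let $Z(\nu)\to S$ be the double cover branched along $B$. Over $T$ it is $y^2=U^\tau f$. Let $J(\nu)$ be the product of the Jacobians of the curves in $Z(\nu)$ lying over $E_1$, $E_2$, $E_3$ and, if $\tau=0$, over $\Gamma$.

\begin{lem}\label{even}
Let $|\nu|$ be even. If $\nu$ is not degenerate, then
\[
\Phi_\tau(G)\equiv[H^2(Z(\nu))]+[H^1(J(\nu))],
\]
and \eqref{pg} and \eqref{dimJ} hold. If $\nu$ is degenerate, then $\Phi_\tau(G)\equiv(1-\LL)[H^1(Y')]$, where $Y'$ is the smooth projective curve
\[
y^2=\Pi(\lambda):=(\lambda-1)^\tau\prod_{\alpha=1}^{\nu_2}(\lambda-\lambda_\alpha).
\]
\end{lem}

\begin{proof}
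The line $L_1\cap T$ only affects Tate classes, so $\Phi_\tau(G)\equiv\chi(T-C,U^\tau f)$.

Suppose $\nu$ is not degenerate. By Proposition~\ref{smooth}, $B$ has at worst nodes, and so does $Z=Z(\nu)$. Thus $H^*(Z)$ is pure, and $h^{0,p}(Z)=h^p(\sO_Z)=h^{2-p}(K_S+\sB)$ for $p=1,2$. Numerically $\sB$ is the sum of the nef and big divisor $\frac12C$ and the divisor $\frac12(B-C)$, which has smooth support and coefficients less than $1$. The Kawamata--Viehweg theorem \cite[Theorem~9.1.18]{L} gives $H^p(K_S+\sB)=0$ for $p>0$. Hence $H^1(Z)=H^3(Z)=0$ and
\[
h^{2,0}(Z)=1+\tfrac12\sB\cdot(\sB+K_S).
\]
The classes $A_i+E_i$ and $E_i$ are orthogonal of square $-1$, and $\binom{\lfloor\kappa/2\rfloor}2+\binom{\lceil\kappa/2\rceil}2=\lfloor(\kappa-1)^2/4\rfloor$. This yields \eqref{pg}.

Now remove from $S$ the seven rational curves $\Gamma$, $A_i$, $E_i$. A curve contained in $B$ has no anti-invariant cohomology above it. A curve disjoint from $B$ has split preimage; let $\sigma$ be the number of these. Each remaining curve meets $B$ transversally, and the anti-invariant cohomology above it is the $H^1$ of its double cover. Each $A_i$ is of the first or second kind. Therefore, modulo classes of weight $0$,
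\begin{equation}\label{exact}
\chi(T-C,U^\tau f)=[H^2(Z)^-]+[H^1(J(\nu))]-\sigma\LL,
\end{equation}
where the superscript denotes the anti-invariant part. The invariant part $H^2(S)$ is Tate. Since $B\cdot E_i=2\lceil\kappa_i/2\rceil$, and $B\cdot\Gamma=2\nu_0$ when $\tau=0$, we obtain \eqref{dimJ}.

Suppose $\nu$ is degenerate, and use \eqref{pencil}. The locus $s_3\ell_1\ell_2=0$ in $T-C$ is a disjoint union of a point and three copies of $\C^*$, so it contributes Tate classes. On the complement put $s_3=1$ and take coordinates $(\ell_1,\lambda)$. There the cover is the product of $\C^*$ with a dense open subset of $Y'$.
\end{proof}

\section{The computation of $H^{N-2}(X)$}\label{S6}

\begin{proof}[Proof of Theorem~{\rm\ref{main}}]
By Proposition~\ref{lef} we need only find $[H]$ modulo Tate classes. Note that $|\nu|$ has the parity of $N$, and $|\nu'|$ has the opposite parity.

Suppose $a_1>D$ or $N>2D+2$. After Lemma~\ref{big}, the cases left are $n_1=D$ and $n=2D$. Then $D\le n$, and \eqref{nu0} gives $\nu=(1;\nu_1,0,0)$ and $\nu'=(0;\nu_1,0,0)$. By Lemmas~\ref{odd} and~\ref{even}, both terms in \eqref{key} are Tate.

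In all other cases $n_1<D$ and $n<2D$, so $\nu'$ is degenerate exactly when $a_3=1$. If $N$ is even, \eqref{key} and the two lemmas give
\[
[H]\equiv\LL^{(n-1)/2}\big([H^2(Z(\nu))]+[H^1(J(\nu))]+[H^1(P(\nu'))]\big),
\]
with $P(\nu')=0$ if $a_3=1$. This is (i). If $N$ is odd and $a_3\ge2$, they give
\[
[H]\equiv\LL^{n/2}[H^1(P(\nu))]+\LL^{n/2-1}\big([H^2(Z(\nu'))]+[H^1(J(\nu'))]\big),
\]
which is (ii). If $N$ is odd and $a_3=1$, they give
\begin{equation}\label{planar}
[H]\equiv\LL^{n/2}\big([H^1(P(\nu))]-[H^1(Y')]\big)+\LL^{n/2-1}[H^1(Y')].
\end{equation}
Here $Y'\colon y^2=\Pi(\lambda)$ is attached to $G'$. The polynomial $\Pi$ has $\kappa=\nu_2'+\tau$ distinct roots, so $Y'$ has the stated genus. Part (iii) follows from \eqref{planar} and the next lemma.

\begin{lem}
In this case $H^1(P(\nu))\cong H^1(Y)\oplus H^1(Y')$, where $Y$ is a double cover of $\P^1$ of the genus stated in {\rm(iii)}.
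\end{lem}

\begin{proof}[Proof of lemma]
We have $\nu_0+\nu_3=1$, so $r_1$ is $\nu_2$ or $\nu_2+1$. Either way $g=\nu_2$. Also $C\cdot(L_1+L_2)=2$, so $\lambda$ presents $C$ as a double cover $y^2=R(\lambda)$ of $\P^1$.

For a symmetric matrix of corank one, any non-zero principal minor of maximal proper size represents $\delta$. The minor $\det G'$ vanishes only on fibres of $\lambda$, so it is not identically zero on $C$. By \eqref{pencil}, $\widetilde C$ is therefore obtained from $C$ by adjoining $\sqrt{\Pi(\lambda)}$. Let $Y$ be the smooth projective curve $y^2=R(\lambda)\Pi(\lambda)$. Decomposing $H^1(\widetilde C)$ under $({\mathbb Z}/2)^2$ gives the isomorphism.

If $\kappa>0$, then $\widetilde C$ is connected by Proposition~\ref{cover}, and $Y$ has genus
\[
(\nu_2-1+\tau)-(\lceil\kappa/2\rceil-1)=\nu_2+\tau-\lceil\kappa/2\rceil.
\]
If $\kappa=0$, then $Y=C$ and the same formula holds. For $D>n$ its value is $\lceil a_2/2\rceil$. For $D\le n$ we have $\nu_2=D+1-a_1$, and its value is $\lceil D/2\rceil-\lfloor a_1/2\rfloor$. Since $a_1+a_2=n+2$ is even, in each case the value is the smaller of these two numbers.
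\end{proof}
This completes the proof of the theorem.
\end{proof}

\section{The Hodge structure in more detail}\label{S7}

Fix the $p_e$, and let $\Lambda$ be the space of cubics obtained by varying the $m_e^2$ and $\eta$. Over a dense open set $\Lambda^\circ\subset\Lambda$ the groups $\V=\gr^W_{N-2}H$ form a polarizable variation of Hodge structure. For $N$ odd, $\V=\gr^W_{N-2}H^{N-2}(X)$. For $N$ even the two agree up to Tate summands. The next result says that $\V$ has no smaller pieces over $\Lambda^\circ$.

\begin{thm}\label{irr}
For every graph and every $D$, the local system $\V$ is zero or absolutely irreducible.
\end{thm}

\begin{proof}
Put $p=N-2$. We use three results from \cite[Sections~3.2, 4.1 and 4.2]{De}. For a smooth variety $V$, the lowest weight part $W_mH^m(V)$ is the image of the cohomology of any smooth compactification; in particular it surjects onto $W_mH^m$ of any dense open subset. The monodromy of a smooth projective family is semisimple. Its invariant classes come from any smooth compactification of the total space.

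Shrink $\Lambda^\circ$ so that the family of the $X^\circ$ is the complement of a relative normal crossings divisor in a smooth projective family. Let $\sY$ be the family of the $X^\circ\times X^\circ$ over $\Lambda^\circ$. By Poincar\'e duality and the polarization, $\V$ is self-dual and isomorphic as a local system to $W_pH^p(X^\circ)$. The three results show that $\V$ is semisimple, and that every invariant of $\V\otimes\V$ comes from $W_{2p}H^{2p}(\sY)$.

Let $\Delta\subset\sY$ be the diagonal. Two distinct points of $\Omega$ impose independent conditions on $\Lambda$. So $\sY-\Delta$ is open in a vector bundle over an open subset of $\Omega\times\Omega$. As $H^{2p}(\Omega\times\Omega)=0$, we get $W_{2p}H^{2p}(\sY-\Delta)=0$. Now $\Delta$ is smooth and connected of codimension $p$, and the Gysin sequence gives $\dim W_{2p}H^{2p}(\sY)\le1$. Hence the semisimple local system $\V$ has only scalar endomorphisms.
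\end{proof}

This lets us count the Hodge classes on the surfaces in (i). Write ${\bf 1}(\cdot)$ for $1$ if the condition holds and $0$ if it does not.

\begin{prop}\label{rank}
In case {\rm(i)} of Theorem~{\rm\ref{main}}, suppose $h^{2,0}(Z(\nu))>0$. For very general parameters, $\V$ is a Tate twist of the transcendental part of $H^2(Z(\nu))$, and its rank is
\[
2g+4+2\tau(\nu_0-1)-\#\{i\colon\kappa_i\text{ is odd or zero}\}-{\bf 1}(\nu_0=0)-{\bf 1}(d=2r_1).
\]
\end{prop}

\begin{proof}
The Hodge classes in a very general fibre of $\V$ span a proper sub-local system. It is zero by Theorem~\ref{irr}, which gives the first assertion. By \eqref{key}, the rank of $\V$ is the dimension of the weight $2$ part of $\Phi_\tau(G)-\Phi_\tau(G')$.

Let $C'$ be the curve of $G'$. If $\nu'$ were degenerate, we would have $(K_S+\sB)\cdot(L_1+L_2)=-1$. If $\tau=0$ and $\nu'=(1;\nu_1,0,0)$, we would have $d\le4$ and $(K_S+\sB)\cdot h<0$. Both contradict $h^{2,0}>0$. So $\widetilde C'$ is connected by Proposition~\ref{cover}, and $C'$ contributes nothing in weight~$2$.

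If $d>2r_1$, neither determinant is divisible by $\ell_1$. If $d=2r_1$, both $C$ and $C'$ miss $L_1$, and the coranks of $G$ and $G'$ along $L_1\cap T$ are $\epsilon$ and $\epsilon+1$. The two contributions of $L_1\cap T$ then cancel, while deleting this line from $T-C$ subtracts $\LL$ from \eqref{exact}. The rank is therefore
\[
\dim H^2(Z)^--\sigma-{\bf 1}(d=2r_1).
\]
Let $o$ be the number of odd $\kappa_i$. The Euler numbers of $S$ and $B$ are $9$ and $2-2g+\tau(2-2\nu_0)+2o$, and $\dim H^2(Z)^-$ is their difference. Finally $\sigma=(3-o)+\#\{i\colon\kappa_i=0\}+{\bf 1}(\nu_0=0)$, the three terms counting the $A_i$, the $E_i$ and $\Gamma$.
\end{proof}

For the tardigrade with $D\ge4$ we have $g=4$, and the rank is $11$. So its K3 surface has Picard number $11$. This value was found numerically in the appendix to \cite{DHV}, and proved with certified numerics in \cite{DJPT}. For $(6,6,6)$ with $D=10$ the surface is birational to a double plane branched along a smooth sextic, and the rank is $21$. For $(8,8,8)$ with $D=14$ the branch curve is a smooth octic, so the surface is of general type, and the rank is $43$.

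The \emph{maximal cut} $\sM\subset\C^{2D}$ is the set of loop momenta at which all $N$ inverse propagators vanish. For $D=4$ and $N=7$ it is a generic fibre of a map $\C^8\to\C^7$, hence a smooth curve. Let $\overline\sM$ be its smooth completion.

\begin{prop}\label{cut}
For the double box and the crossed box with $D=4$,
\[
\gr^W_5H^5(X)\cong H^1(\overline\sM)(-2).
\]
\end{prop}

\begin{proof}
Here $n=\dim K=4$ and $\tau=\nu_0'=0$. The inverse propagators vanish exactly when \eqref{F}, with $z=1$, vanishes for all $s$ and $v$. So $\sM$ is the set of $u\in K$ with $G_s(u,1)=0$ for all $s$. Let $I\subset\P^2\times K$ be defined by $G_s(u,1)=0$. Projecting to $K$ gives $\chi(I)\equiv\LL^2\chi(\sM)$.

Now project to $\P^2$. By \eqref{quad} and Proposition~\ref{model}, the part of $I$ over $T$ has the same class as $X^\circ$. On the conic, outside a finite set, $G$ has rank $5$ and $G'$ has rank $4$. By \eqref{int}, the restriction of $\det G'$ to the conic vanishes only at the $o_i$, and to even order. Its square root thus defines a split cover, and the part of $I$ over the conic has Tate class. Hence $\LL^2\chi(\sM)\equiv-[H]$. Compare the parts of weight $5$.
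\end{proof}

The genera $1$ and $3$ in Corollary~\ref{four} thus match those found for these cuts in \cite{HZ}. Several models of the double box curve are compared in \cite{FVVH}. The dimension $2$ for the crossed box with $D=3$ fits the genus drop observed in \cite{MMP} for four external legs, whose momenta span three dimensions.

\begin{Remark}
Two statements in the literature should be compared with Theorem~\ref{main}. Bloch \cite[Section~1]{Bl} reports that $F^3H^5$ of a resolution of the $(3,2,2)$ hypersurface has dimension at least $5$. We find that $F^3\gr^W_5H^5(X)$ has dimension at most $4$, so any further classes must come from the resolution. Next, the table for the pentabox $(4,3,1)$ in the introduction to the arXiv version of \cite{DHV} shows one elliptic curve for all $D\ge4$. Our result differs. For $D=4$ we have $\nu=(1;2,1,0)$, and $H^6(X)$ is mixed Tate. For $D\ge5$ we have $(\kappa_1,\kappa_2,\kappa_3)=(4,3,1)$, and there are two elliptic curves, lying over $E_1$ and $E_2$.
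\end{Remark}

\appendix
\section{The Symanzik polynomials}\label{app}

Orient the three chains from one trivalent vertex to the other. The momentum through an edge $e$ of the $i$th chain is $u_i+p_e$. Here the loop momenta $u_i\in\C^D$ satisfy $u_1+u_2+u_3=0$, and the $p_e\in\C^D$ are constants. The external momenta are the boundary of the $1$-chain $(p_e)$. Every system of external momenta with sum zero arises in this way, so we may take the $p_e$ generic. The inverse propagator of $e$ is $\eta(u_i+p_e)+m_e^2$.

The first Symanzik polynomial is $U$. The massive second Symanzik polynomial, defined in \cite{Bl} by a sum over $2$-trees, is equal to $U$ times the critical value in $u$ of
\begin{equation}\label{sum}
\sum_ex_e\big(\eta(u_i+p_e)+m_e^2\big)=M+\sum_i\big(s_i\,\eta(u_i)+2\eta(P_i,u_i)\big);
\end{equation}
see \cite{BW}. At the critical point the vector $s_iu_i+P_i$ is independent of $i$. Solving for it and substituting, we get
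\begin{equation}\label{crit}
\Psi=U\Big(M-\sum\eta(P_i)/s_i\Big)+s_1s_2s_3\,\eta\Big(\sum P_i/s_i\Big),
\end{equation}
which expands to \eqref{Psi}.

\begin{prop}\label{normal}
Suppose $n_1\le D$. After a linear change of the edge variables and a translation of the $u_i$, the function \eqref{sum} is \eqref{F} with $z=1$, for generic $V_i$, $c$, $\mu_i$. The critical value of \eqref{F} in $u$ is $q_s(z,v)/U$, with $q$ as in \eqref{q}.
\end{prop}

\begin{proof}
The $p_e$ of the $i$th chain are affinely independent. Let $V_i$ be the span of their differences; $\eta$ is non-degenerate on it. There is therefore a unique point $c_i$ in their affine span such that $\mu_i=m_e^2+\eta(p_e-c_i)$ is the same for all $e$ in the chain. Then
\[
\eta(u_i+p_e)+m_e^2=\eta(u_i+c_i)+\mu_i+2\eta(p_e-c_i,u_i+c_i).
\]
Put $v_i=\sum x_e(p_e-c_i)$ and $c=c_1+c_2+c_3$, and rename $u_i+c_i$ as $u_i$. This gives \eqref{F}, and $(s_i,v_i)$ are linear coordinates on the variables of the chain. Conversely, given $V_i$, $c_i$, $\mu_i$, choose an affine basis $(p_e)$ of $c_i+V_i$ and solve for the $m_e^2$. So the new parameters are generic.

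At the critical point of \eqref{F} the vector $y=s_iu_i+v_i$ is independent of $i$, and $y\sum s_i^{-1}=zc+\sum v_i/s_i$. The critical value is
\[
z^2\sum\mu_is_i-\sum\eta(v_i)/s_i+\frac{s_1s_2s_3}U\,\eta\Big(zc+\sum v_i/s_i\Big).
\]
Multiplying by $U$ gives \eqref{q}.
\end{proof}

\end{document}
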